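\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\tr{{\rm Tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\dist{{\rm dist}}
\def\bra{\langle}
\def\ket{\rangle}
\def\1{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[The GP limit for all times]
{Conservation of circulation and validity for all times of the
Gross-Pitaevskii limit for metastable condensates}
\author{Claude}
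\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons with repulsive interactions in a three-dimensional trap, in the Gross-Pitaevskii (GP) scaling. We prove that, for almost every external field, a condensate prepared in any local minimizer of the GP energy remains in that state under the $N$-body Schr\"odinger evolution. The error tends to zero as $N\to\infty$, uniformly in $t\in\R$. For a rotating ring-shaped container without any symmetry, and large coupling, we prove that the quantized circulation is conserved for all times, for all angular velocities outside a set of Hausdorff dimension zero. Thus the lifetime of the superflow is infinite. The reason is that the eigenfunctions of the $N$-body Hamiltonian localize in the wells of the GP functional, at excitation energies of order $N$.
\end{abstract}

\maketitle

\section{Introduction}

Derivations of the Gross-Pitaevskii equation from many-body quantum dynamics usually fix the time and let the number of particles tend to infinity. The characteristic property of a superfluid, that its currents do not decay, concerns the opposite order of limits. In this paper we show that for energetically stable condensates the two limits can almost always be interchanged.

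\subsection{The Gross-Pitaevskii limit and its time scale}

Consider the Hamiltonian
\begin{equation}\label{eq-H}
 H_N=\sum_{j=1}^N h_j+\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\end{equation}
where $h$ is a one-particle Schr\"odinger operator in three dimensions, and $V\geq0$ has scattering length $a$. Let $\gamma^{(k)}_{N,t}$ be the $k$-particle marginals of $e^{-itH_N}\psi_N$.

\subsubsection{Fixed times}
Erd\H{o}s, Schlein and Yau \cite{esy1,esy2} proved that the limits of the marginals solve the GP hierarchy. They deduced that a condensate in the state $\phi$ evolves into a condensate in the state $\phi_t$, where
\begin{equation}\label{eq-GP}
 i\partial_t\phi_t=h\phi_t+8\pi a|\phi_t|^2\phi_t .
\end{equation}
Other approaches to the uniqueness problem for the hierarchy were found in \cite{klma,chps1}. Quantitative derivations of \eqref{eq-GP} are given in \cite{pi,bos,brsc,brkr}, and three-body interactions are treated in \cite{trvi}. The error bounds deteriorate as $t$ grows. In \cite{brsc,brkr}, for instance, they contain a factor $\exp(c\exp(c|t|))$.

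\subsubsection{All times}
Two mechanisms are known to give bounds that are uniform in time. The first is dispersion, used in \cite{dile} for weak interactions in a softer scaling. It is absent in a trap. The second is energy conservation near the ground state. States with nearly minimal energy per particle condense in the {\em global} minimizers of
\begin{equation}\label{eq-E}
 \cE(u)=\bra u,hu\ket+4\pi a\int|u|^4 ,
\end{equation}
see \cite{lise,nrs}, and they therefore do so at all times.

\subsection{On higher order energies and metastable states}

Chen and Pavlovi\'c \cite{chpa} found an infinite sequence of conserved energy functionals for the GP hierarchy, and used them to continue positive semidefinite solutions to all times. By the quantum de Finetti theorem, such a solution is an average of factorized states with respect to a probability measure $\mu$. The higher order energies are then equivalent to the moments $\int\cE^m d\mu$, see \cite{chps2}. Their conservation confines $\mu$ to a sublevel set $\{\cE\leq e\}$.

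The flow \eqref{eq-GP} conserves more, since by continuity it cannot leave a connected component of $\{\cE\leq e\}$. This is the usual explanation of persistent currents \cite{bl,le}, which have been observed in condensates \cite{ryu}. In a ring, states with different winding numbers lie in different components, and each contains a {\em local} minimizer \cite{rust,al}.

For finite $N$ there is no corresponding symmetry or conservation law. A condensate in a local minimizer has an excitation energy of order $N$. It is surrounded in the spectrum by a very large number of states in which the current has turned into heat, and it can tunnel into them. Such condensates are therefore called metastable. An estimate on the tunneling amplitude alone can only give a long finite lifetime. The theorem on superfluidity in \cite{lsy} concerns the ground state. In the mean-field regime, \cite{nase} locates spectrum near the energies of excited Hartree states. To our knowledge, it was not known that any trapped condensate other than a ground state survives for all times without the protection of a symmetry.

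\subsection{Main results of this paper}

We prove the following.
\begin{enumerate}
\item For almost every external field, the GP limit holds uniformly in $t\in\R$ at every local minimizer of $\cE$. Moreover, every local minimizer is the condensate of a sequence of exact eigenfunctions of $H_N$ (Theorem \ref{thm-min}).
\item In a rotating ring with irregular walls, the circulation of a condensate of moderate energy stays near its initial integer value for all times. The exceptional angular velocities form a set of Hausdorff dimension zero. In particular, eigenfunctions with the same limiting energy per particle can carry different currents, so that eigenstate thermalization fails in its strong form (Theorem \ref{thm-ring}).
\item Both results come from one principle. Suppose that the derivative of $\cE$ with respect to a parameter omits a value on $\{\cE\leq e\}$. Then, for almost every parameter, the $N$-body evolution never crosses the resulting gap (Theorem \ref{thm-gap}).
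\end{enumerate}

The proof compares two exponents. The amplitude for tunneling across the gap is at most $e^{-cN}$. The number of bosonic states of energy $O(N)$ is at most $\exp(CN^{\alpha})$ with $\alpha<1$. Hence tunneling requires a coincidence of two levels that is far more precise than the mean level spacing. Levels on opposite sides of the gap move with different speeds as the parameter varies, so such coincidences are rare. For a general local minimizer, a suitable parameter exists because $\cE$ is a convex function of the density and the current.

The suppression of tunneling by a small detuning is known for double wells \cite{jms,si}. Level velocities are used to exclude parameters in \cite{we,ha}. The closest earlier work is that of Yin, Nandkishore and Lucas \cite{ynl}. They combined extensive energy barriers, a count of states and a random detuning to localize the eigenstates of spin systems built from error correcting codes. We follow the same general scheme. Our contribution is to show that it applies to the dilute Bose gas, with its singular interaction, and with the detuning supplied by a one-particle field or by rotation alone.

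Our results are restricted to the GP scaling. They make no claim about the thermodynamic limit, and they do not decide whether a given field is exceptional.

\section{Definition of the model}

\subsection{The Hamiltonian}
Let $\cO\subset\R^3$ be open and connected. Let $A\in C^1(\cO;\R^3)$, and let $U$ be real, locally bounded in $\cO$, and bounded below. We set
$$ D=-i\nabla+A,\qquad h=D^2+U, $$
with Dirichlet boundary conditions. Adding a constant, we always arrange that $U\geq1$. The form domain $\cQ$ is the closure of $C_c^\infty(\cO)$. It consists of those $u\in H^1_{loc}(\cO)$ with $Du,U^{1/2}u\in L^2$ and $|u|\in H^1_0(\cO)$. Functions are extended by zero outside $\cO$. The diamagnetic inequality $|\nabla|u||\leq|Du|$ gives $\|u\|_6^2\leq C\bra u,hu\ket$. We assume that the gas is trapped, in the sense that
\begin{equation}\label{eq-trap}
 \tr\, h^{-r}<\infty\quad\text{for some } r>0 .
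\end{equation}
This holds if $\cO$ is bounded, or if $U$ grows at least like a positive power of $|x|$.

The potential $V\geq0$ is bounded, radial and compactly supported. Let $f$ solve $(-\Delta+\frac12V)f=0$ with $f\to1$ at infinity. Then $f$ is radial and nondecreasing, $0<f\leq1$, $f=1-a/|x|$ for large $|x|$, and $\int Vf=8\pi a$. The operator \eqref{eq-H} acts on symmetric functions in $L^2(\cO^N)$. It has compact resolvent, and $H_N\geq N$. We write $q(\cdot,\cdot)$ for its form, and $q(\psi)=q(\psi,\psi)$.

Let $\cS$ be the unit sphere of $L^2(\cO)$, with the norm topology, and put $\cE=\infty$ on $\cS\setminus\cQ$. The sets
$$ \cS(e)=\{u\in\cS:\ \cE(u)\leq e\} $$
are compact. A {\em local minimizer} is a point of $\cS$ that minimizes $\cE$ on one of its neighborhoods. The {\em orbit} of $u$ is the set $\{e^{i\alpha}u:\alpha\in\R\}$. The density and the current of $u$ are $\rho_u=|u|^2$ and $J_u=\re(\bar uDu)$.

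\subsection{Families of external fields}
A {\em family} is a collection of operators
\begin{equation}\label{eq-family}
 h_\lambda=(-i\nabla+A+\lambda B)^2+U+\lambda W+\lambda^2\widetilde W ,
\end{equation}
where $\lambda$ ranges over a bounded open interval, $B,W,\widetilde W$ are real and bounded, and $B\in C^1$. All $h_\lambda$ have the form domain $\cQ$ and satisfy \eqref{eq-trap}. Moreover,
\begin{equation}\label{eq-compare}
 h_{\lambda'}\leq(1+C|\lambda-\lambda'|)\,h_\lambda ,
\end{equation}
and the same inequality holds for $\cE_\lambda$ and $q_\lambda$. With $h'_\lambda=\partial_\lambda h_\lambda$, the {\em slope} of $u$ is
$$ s_\lambda(u)=\partial_\lambda\cE_\lambda(u)=\bra u,h'_\lambda u\ket
 =\int 2B\cdot J_u+(W+2\lambda\widetilde W)\rho_u , $$
where $J_u$ is formed with $A+\lambda B$. The operator $h_\lambda^{-1/2}h'_\lambda h_\lambda^{-1/2}$ is compact, so $s_\lambda$ is continuous on each $\cS(e)$. We omit $\lambda$ from the notation when it is fixed.

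\subsection{Marginals and limit measures}
Let $\psi_N$ be unit vectors with $q(\psi_N)=O(N)$. Since $h$ has compact resolvent, there is a subsequence along which all marginals converge in trace norm. By the quantum de Finetti theorem \cite{humo,lnr}, there is a unique phase invariant Borel probability measure $\mu$ on $\cS$ such that, along this subsequence,
$$ \gamma_N^{(k)}\to\int|u^{\otimes k}\ket\bra u^{\otimes k}|\,d\mu(u)\qquad\text{for all }k . $$
We call $\mu$ a {\em limit measure} of $(\psi_N)$. It satisfies $\int\bra u,hu\ket d\mu<\infty$.

\begin{definition}
Let $\phi\in\cS\cap\cQ$. A sequence of unit vectors $\psi_N$ is {\em prepared in $\phi$} if either $\psi_N=\phi^{\otimes N}$ for all $N$, or
\begin{equation}\label{eq-prep}
 \tr\big|\gamma_N^{(1)}-|\phi\ket\bra\phi|\big|\to0
 \quad\text{and}\quad\limsup_{N\to\infty}N^{-1}q(\psi_N)\leq\cE(\phi).
\end{equation}
\end{definition}

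In both cases $q(\psi_N)=O(N)$.

\section{Statement of the main Theorems}

We first specify the meaning of ``almost every field''. Fix real $C^1$ fields $(W_m,B_m)$, $m\in\N$, with $\sum_m(\|W_m\|_{C^1}+\|B_m\|_{C^1})<\infty$, such that no nonzero element of $L^1(\cO;\R\times\R^3)$ annihilates all of them. They may be arbitrarily small. For $\omega\in(-1,1)^\N$, we replace $U$ and $A$ by
$$ U+\sum_m\omega_mW_m,\qquad A+\sum_m\omega_mB_m . $$
The cube $(-1,1)^\N$ carries the product of the uniform probability measures.

\begin{theorem}\label{thm-min}
For almost every $\omega$, every local minimizer $\phi_*$ of $\cE$ has the following properties.
\begin{enumerate}
\item If $\psi_N$ is prepared in $\phi_*$, then for every $k\in\N$,
\begin{equation}\label{eq-main}
 \lim_{N\to\infty}\ \sup_{t\in\R}\ \tr\Big|\gamma^{(k)}_{N,t}-|\phi_*^{\otimes k}\ket\bra\phi_*^{\otimes k}|\Big|=0 .
\end{equation}
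\item For every $\epsilon>0$ there is $\delta>0$ such that, if $\|\phi-\phi_*\|_\cQ\leq\delta$ and $\psi_N$ is prepared in $\phi$, then
$$ \limsup_{N\to\infty}\ \sup_{t\in\R}\ \tr\Big|\gamma^{(1)}_{N,t}-|\phi_*\ket\bra\phi_*|\Big|\leq\epsilon . $$
\item There are eigenfunctions of $H_N$, with eigenvalues $N\cE(\phi_*)+o(N)$, whose $k$-particle marginals converge to $|\phi_*^{\otimes k}\ket\bra\phi_*^{\otimes k}|$ for every $k$.
\end{enumerate}
\end{theorem}

No nondegeneracy of $\phi_*$ is assumed, and $\phi_*$ may contain vortices.

For persistent currents, the angular velocity is the only parameter needed. Let $\cO$ be a smooth bounded domain whose closure is diffeomorphic to the product of $S^1$ and a closed disc. Let $e^{i\vartheta}:\overline\cO\to S^1$ be the first component of the diffeomorphism. Let $U$ be bounded, and put $R(x)=e_3\wedge x$. In the frame that rotates with the container,
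$$ h_\Omega=-\Delta+i\Omega R\cdot\nabla+U . $$
Write $R=b+\nabla\zeta$, where $\int_\cO b\cdot\nabla\chi=0$ for all $\chi\in H^1(\cO)$. The function $\zeta$ solves a Neumann problem, and is smooth on $\overline\cO$. The number
$$ \Phi=\frac1{|\cO|}\int_\cO b\cdot\nabla\vartheta $$
is the angular momentum per particle of the incompressible irrotational flow with winding number one. We assume that $\Phi\neq0$, and define the {\em circulation}
$$ \cC(u)=\Phi^{-1}\int b\cdot\im(\bar u\nabla u) . $$
It extends linearly to one-particle density matrices. If $|u|$ is constant, $\cC(u)$ is the winding number of $u$. If $\cO$ is a solid of revolution about the $x_3$-axis and $\vartheta$ is the polar angle, $\cC$ is the angular momentum.

\begin{theorem}\label{thm-ring}
Let $M,\Omega_1>0$ and $0<\delta<\frac12$. There is $a_0$ such that the following holds whenever $a\geq a_0$.
\begin{enumerate}
\item If $|\Omega|<\Omega_1$, $\phi\in\cS$ and $\cE_\Omega(\phi)\leq\min\cE_\Omega+M$, then $|\cC(\phi)-w(\phi)|\leq\delta$ for an integer $w(\phi)$. Any prescribed finite set of integers occurs if first $M$ and then $a_0$ are taken large enough.
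\item Let $\Omega\in(-\Omega_1,\Omega_1)$ lie outside a certain set of Hausdorff dimension zero. Then for every $\phi$ as in (1), and every sequence prepared in $\phi$,
$$ \limsup_{N\to\infty}\ \sup_{t\in\R}\ \big|\cC(\gamma^{(1)}_{N,t})-w(\phi)\big|\leq\delta . $$
The same bound holds for a sequence of eigenfunctions of $H_N$ with eigenvalues $N\cE_\Omega(\phi)+o(N)$.
\end{enumerate}
\end{theorem}

Here $\phi$ need not be close to a stationary state. The general principle is as follows.

\begin{theorem}\label{thm-gap}
Let $h_\lambda$ be a family. For all $\lambda$ outside a set of Hausdorff dimension zero, the following holds. Let $\phi\in\cS\cap\cQ$, and assume that $s_\lambda$ omits a value $\sigma$ on $\cS(\cE(\phi))$. Put
$$ \cW=\big\{u\in\cS(\cE(\phi)):\ (s_\lambda(u)-\sigma)(s_\lambda(\phi)-\sigma)>0\big\}. $$
If $\psi_N$ is prepared in $\phi$, there are spectral subspaces $\cK_N$ of $H_N$, on which $H_N=N\cE(\phi)+o(N)$, such that
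\begin{itemize}
\item $\dist(\psi_N,\cK_N)\to0$;
\item every limit measure of unit vectors in $\cK_N$ is supported in $\cW$.
\end{itemize}
In particular, for arbitrary times $t_N$, every limit measure of $e^{-it_NH_N}\psi_N$ is supported in $\cW$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm-ring}, the energy of $\phi$ can be raised continuously up to $\min\cE_\Omega+M$ without changing $w(\phi)$. Hence eigenfunctions with different circulations coexist at the same limiting energy per particle.
\end{remark}

\begin{remark}
The need for an exceptional set is visible at $\Omega=0$, where $H_N$ is real. If its eigenvalues are simple, then its eigenfunctions carry no current, and the time average of $\cC(\gamma^{(1)}_{N,t})$ vanishes for every initial state of finite energy.
\end{remark}

\section{Energy bounds}

We need a lower bound on the energy of all states, including those far above the ground state. The next lemma is a form of the results of \cite{lise,nrs}. We include a short proof by duality, in the spirit of the theory of perforated domains \cite{cimu}.

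\begin{lemma}\label{lm-lower}
If $q(\psi_N)=O(N)$ and the marginals of $\psi_N$ converge along a subsequence, with limit measure $\mu$, then along that subsequence
$$ \liminf N^{-1}q(\psi_N)\geq\int\cE\,d\mu . $$
\end{lemma}

\begin{proof}
Write $\psi=\psi_N(x,y)$ with $y=(x_2,\dots,x_N)$. A subscript $1$ on an operator means that it acts on $x$. Put $v_N=\frac12V_N$, $f_N=f(N\cdot)$ and $m_N=v_Nf_N$. Then $\int m_N=4\pi a/N$ and $(-\Delta)^{-1}m_N=1-f_N$. By symmetry,
\begin{equation}\label{eq-perparticle}
 N^{-1}q(\psi)=\bra\psi,h_1\psi\ket+\sum_{j\geq2}\bra\psi,v_N(x-x_j)\psi\ket .
\end{equation}

Choose finitely many disjoint cubes $Q_\alpha$ with closures in $\cO$. Let $T$ replace a function by its average on each $Q_\alpha$, and by zero elsewhere. Let $G(y)\in[0,1]$ be a fixed polynomial in finitely many averages $\frac1{N-1}\sum_{j\geq2}g(x_j)$, with $g$ real and bounded. We write $G(u)$ for the same polynomial in the quantities $\int g|u|^2$. Define
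$$ c_j(y)=G(y)\,(T_1\psi)(x_j,y),\qquad F(x,y)=\sum_{j\geq2}c_j(y)\,m_N(x-x_j). $$
Expanding $v_N(x-x_j)|\psi-c_jf_N(x-x_j)|^2\geq0$, we find
\begin{equation}\label{eq-low1}
 \sum_{j\geq2}\bra\psi,v_N(x-x_j)\psi\ket\geq2\re\bra F,\psi\ket-\sum_{j\geq2}\|c_j\|^2\int m_Nf_N .
\end{equation}

Let $P=\1(h\leq L)$ and $\chi=(1-P_1)\psi$, so that $\|\chi\|^2\leq C/L$. Let $\eta\in C_c^\infty(\cO;[0,1])$ equal one near the closures of the cubes. Then $\eta(x)F=F$ for large $N$, and $\|\nabla_1(\eta\chi)\|\leq\|D_1\chi\|+C_T\|\chi\|$. For $\kappa>0$ and $L\geq1$, it follows that
\begin{align}
 \bra\chi,h_1\chi\ket+C_{T,\kappa}L^{-1/2}&\geq\bra\eta\chi,(\kappa^2-\Delta_1)\eta\chi\ket\nonumber\\
 &\geq-2\re\bra F,\chi\ket-\bra F,(\kappa^2-\Delta_1)^{-1}F\ket .\label{eq-low2}
\end{align}
The last term is a double sum over $i,j\geq2$. Its diagonal part is at most $\sum_j\|c_j\|^2\int m_N(1-f_N)$.

For $i\neq j$, we use that the kernel of $(\kappa^2-\Delta)^{-1}$ satisfies $0\leq Y(x)\leq\kappa^{-1}|x|^{-2}$. The function $m_N*Y*m_N$ is $(4\pi a/N)^2$ times an average of translates of $Y$. Furthermore, $|c_ic_j|\leq C_T\sum_\alpha|\psi_\alpha|^2$, where $\psi_\alpha(y)=\int_{Q_\alpha}\psi\,dx$ satisfies $\|\nabla_{x_i}|\psi_\alpha|\|\leq C_T$. By Hardy's inequality in $x_i$, the off-diagonal terms add up to at most $C_T/\kappa$. Adding \eqref{eq-low1} and \eqref{eq-low2}, we obtain
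$$ N^{-1}q(\psi)\geq\bra\psi,(hP)_1\psi\ket+2\re\bra F,P_1\psi\ket-4\pi a\|c_2\|^2
 -\frac{C_T}\kappa-\frac{C_{T,\kappa}}{L^{1/2}} . $$

The eigenfunctions of $h$ belong to $H^2_{loc}$, so they are continuous. For each of them, convolution with $Nm_N$ therefore converges to multiplication by $4\pi a$, uniformly on the cubes. Up to $o(1)$, the first three terms are thus expectations of fixed bounded operators on a fixed number of particles. Their sum converges to
$$ \int\Big[\bra u,hPu\ket+4\pi a\int\Big(2G(u)\re(\overline{Tu}\,Pu)-G(u)^2|Tu|^2\Big)|u|^2dx\Big]d\mu(u). $$
The integrand is bounded by $C_T\bra u,hu\ket$. We let $L\to\infty$, and then $\kappa\to\infty$. Next, we let $G$ converge $\mu$-almost everywhere to $\1(\|u\|_4\leq n)$, which is possible since this is a Borel function of $|u|^2$. Then we let the cubes shrink and exhaust $\cO$. The operators $T$ are contractions on $L^4$ and converge strongly to the identity. We arrive at the lower bound
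$$ \int\Big[\bra u,hu\ket+4\pi a\|u\|_4^4\,\1(\|u\|_4\leq n)\Big]d\mu . $$
The limit $n\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{lm-conc}
If $\psi_N$ is prepared in $\phi$, there are $\epsilon_N\to0$ such that
$$ \big\|\1\big(|N^{-1}H_N-\cE(\phi)|>\epsilon_N\big)\psi_N\big\|\to0 . $$
\end{lemma}

\begin{proof}
We first show, with the usual Jastrow factor, that $\phi^{\otimes N}$ is close in norm to a sequence satisfying \eqref{eq-prep}. Let $\ell=N^{-2/3}$ and $g=\min\{1,f_N/f(N\ell)\}$. Then
$$ \|1-g^2\|_1\leq\frac{C\ell^2}N,\qquad\|\nabla g\|_1\leq\frac{C\ell}N,\qquad
 \int|\nabla g|^2+v_Ng^2=\frac{4\pi a+o(1)}N . $$
The function $\Psi=\phi^{\otimes N}\prod_{i<j}g(x_i-x_j)$ satisfies
$$ \|\Psi-\phi^{\otimes N}\|^2\leq N^2\|1-g^2\|_1\|\phi\|_4^4\to0 . $$
By \eqref{eq-perparticle}, $0\leq g\leq1$ and Young's inequality,
\begin{align*}
 N^{-1}q(\Psi)&\leq\bra\phi,h\phi\ket+N\|\phi\|_4^4\int\big(|\nabla g|^2+v_Ng^2\big)\\
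 &\quad+2N\|\nabla g\|_1\|D\phi\|_2\|\phi\|_6^3+N^2\|\nabla g\|_1^2\|\phi\|_6^6=\cE(\phi)+o(1).
\end{align*}

We may therefore assume \eqref{eq-prep}. Put $e=\cE(\phi)$, $Z=H_N/N\geq1$, and $\chi_N=Z^{-1}\psi_N$. The numbers $\beta_N=\bra\psi_N,\chi_N\ket=N^{-1}q(\chi_N)$ satisfy $\beta_N\leq\|\chi_N\|\leq1$, and they are bounded away from zero by Jensen's inequality. Pass to a subsequence along which $\beta_N\to\beta$, $\|\chi_N\|^2\to m$, and $\chi_N/\|\chi_N\|$ has a limit measure $\mu$. Let $\alpha$ be $m$ times the $\mu$-measure of the orbit of $\phi$. Lemma \ref{lm-lower} gives $\beta\geq e\alpha$.

Projecting the first $k$ particles onto $\phi$ changes $\psi_N$ by $o(1)$. Hence $\beta^2\leq m\int|\bra\phi,u\ket|^{2k}d\mu$ for every $k$, and so $\beta^2\leq\alpha\leq\beta/e$. This shows that $\limsup\beta_N\leq1/e$. Consequently,
$$ \|Z^{-1/2}(Z-e)\psi_N\|^2=N^{-1}q(\psi_N)-2e+e^2\beta_N\to0 , $$
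which implies the claim.
\end{proof}

\section{Decomposition with respect to a one-particle observable}

Let $K$ be a self-adjoint operator of finite rank, with range in $C_c^\infty(\cO)$. Put
$$ X=\sum_{j=1}^NK_j,\qquad\psi_S=\1_S(X)\psi\quad(S\subset\R),\qquad d=4\|K\|+1 . $$
The spectrum of $X$ is a finite set. If the marginals of $\psi_N$ converge with limit measure $\mu$, then the moments of $X/N$ converge to those of $\bra u,Ku\ket$. Hence
\begin{equation}\label{eq-law}
 \text{the law of $X/N$ in $\psi_N$ converges to the law of $\bra u,Ku\ket$ under $\mu$.}
\end{equation}

The interaction is too singular to have a small commutator with $X$ in operator norm. The following estimates on forms are sufficient.

\begin{lemma}\label{lm-band}
The projections $\1_S(X)$ preserve the form domain of $H_N$, and $q(\psi_S,\psi'_{S'})=0$ if $\dist(S,S')\geq d$. The measure $\nu_\psi(S)=\sum_{x\in S}q(\psi_{\{x\}})$ satisfies
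\begin{equation}\label{eq-equiv}
 C^{-1}\nu_\psi(S)\leq q(\psi_S)\leq C\nu_\psi(S).
\end{equation}
If $S$ is an interval, then
\begin{equation}\label{eq-layer}
 |q(\psi_S,\psi-\psi_S)|\leq C\nu_\psi\big(\{x:\dist(x,\partial S)<d\}\big).
\end{equation}
The constant $C$ is independent of $N$, and of $\lambda$ in a family.
\end{lemma}

\begin{proof}
The operator $e^{itK}-1$ is a linear combination, with bounded coefficients, of finitely many fixed projections $|g\ket\bra g|$ with $g\in C_c^\infty(\cO)$. Therefore
$$ \|h^{1/2}(e^{itK}-1)\|\leq C,\qquad
 \|V_N(x_1-x_2)^{1/2}(e^{itK_1}-1)\|^2\leq C\|V_N\|_1\leq C/N . $$
We write $e^{it(K_1+K_2)}=1+(e^{itK_2}-1)+(e^{itK_1}-1)e^{itK_2}$, and sum over particles and pairs. This gives
$$ q(e^{itX}\psi)\leq2q(\psi)+CN\|\psi\|^2\leq Cq(\psi)\qquad\text{for all }t\in\R . $$
Replacing $\psi$ by $e^{-itX}\psi$ gives the reverse inequality. Each $\1_S(X)$ is a finite linear combination of operators $e^{itX}$, so it preserves the form domain. The mean value of $q(e^{itX}\psi_S)$ over $t\in\R$ equals $\nu_\psi(S)$, which proves \eqref{eq-equiv}.

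Each term of $H_N$ acts on at most two particles $i,j$, and commutes with $X-K_i-K_j$. Hence it connects only eigenvalues of $X$ that differ by at most $4\|K\|$. Finally, \eqref{eq-layer} follows from this fact, the Cauchy-Schwarz inequality for $q$, and \eqref{eq-equiv}.
\end{proof}

\begin{lemma}\label{lm-barrier}
Let $S\subset\R$ be closed, and let $e<\inf\{\cE(u):u\in\cS,\ \bra u,Ku\ket\in S\}$. For large $N$, every $\psi=\psi_{NS}$ satisfies $q(\psi)\geq Ne\|\psi\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq-law}, a limit measure of normalized counterexamples is supported where $\bra u,Ku\ket\in S$. This contradicts Lemma \ref{lm-lower}.
\end{proof}

The next lemma shows that the higher order energy bounds $\int\cE^md\mu\leq e^m$ survive along arbitrary sequences of times.

\begin{lemma}\label{lm-support}
If $\|\psi_N\|=1$ and $\|(H_N-Ne)\psi_N\|=o(N)$, then every limit measure $\mu$ of $\psi_N$ is supported in $\cS(e)$.
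\end{lemma}

\begin{proof}
Suppose that $\cE(u_0)>e'>e$ for some $u_0$ in the support of $\mu$. The set $\{\cE>e'\}$ is open and phase invariant. Take a unit vector $g\in C_c^\infty(\cO)$ sufficiently close to $u_0$, and let $K=|g\ket\bra g|$. Then there are $x_0<x_1<\bra u_0,Ku_0\ket$ such that $\cE>e'$ on $\{\bra u,Ku\ket\geq x_0\}$.

The measure $\nu_{\psi_N}$ has total mass $O(N)$. Hence there is $x\in[Nx_0,Nx_1]$ with $\nu_{\psi_N}((x-d,x+d))=O(1)$. Let $\chi=\1(X\geq x)\psi_N$. By \eqref{eq-law}, $\|\chi\|$ stays away from zero along the subsequence defining $\mu$. By \eqref{eq-layer},
$$ q(\chi)=\bra\chi,H_N\psi_N\ket+O(1)=Ne\|\chi\|^2+o(N). $$
This contradicts Lemma \ref{lm-barrier} with $S=[x_0,\infty)$.
\end{proof}

\section{Localization of eigenfunctions}

In this section, $h_\lambda$ is a family. Fix a sequence $g_i\in C_c^\infty(\cO)$ that is dense in $L^2$. We consider the countable set of quadruples $\beta=(e,c,\sigma,K)$, where $e,c>0$ and $\sigma$ are rational, and $K$ is a self-adjoint finite combination of the operators $|g_i\ket\bra g_j|$ with coefficients in $\mathbb Q+i\mathbb Q$.

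\begin{definition}
We call $\beta$ a {\em barrier} at $\lambda$ if
\begin{align}
 &\inf\{\cE_\lambda(u):\ u\in\cS,\ |\bra u,Ku\ket|\leq2c\}>e,\label{eq-bar1}\\
 &\big\|h_\lambda^{-1/2}(h'_\lambda-\sigma-K)h_\lambda^{-1/2}\big\|<c/e .\label{eq-bar2}
\end{align}
\end{definition}

Both conditions are open in $\lambda$. Let $\Pi^\pm=\1(\pm X\geq cN)$. Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H_N$, and let $P_E$ be the projection onto the eigenspace of $E$. We define
\begin{equation}\label{eq-leak}
 \Lambda_N(\lambda)=\sum_{j:\,E_j\leq Ne}\ \min_\pm\big\|(1-\Pi^\pm)P_{E_j}\big\| .
\end{equation}
This quantity controls all times at once, because
$$ \sup_{t\in\R}\big\|\Pi^-e^{-itH_N}\1(H_N\leq Ne)\Pi^+\big\|\leq\Lambda_N . $$

\begin{proposition}\label{prop-loc}
Fix $\beta$. Among those $\lambda$ at which $\beta$ is a barrier, all but a set of Hausdorff dimension zero have the property that $\Lambda_N(\lambda)$ tends to zero exponentially in $N$.
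\end{proposition}

\begin{proof}
It suffices to work near one point at which $\beta$ is a barrier. We use \eqref{eq-compare}, Lemma \ref{lm-barrier}, and the strictness of \eqref{eq-bar1} and \eqref{eq-bar2}. They give $e'>e$, $c'<c$, and an interval $I$ around this point, such that for $\lambda,\lambda'\in I$ and large $N$,
\begin{align}
 &q_\lambda(\psi)\geq Ne'\|\psi\|^2\quad\text{if }\psi=\psi_{[-2cN,2cN]},\label{eq-I1}\\
 &\pm(h'_\lambda-\sigma-K)\leq(c'/e')\,h_\lambda,\label{eq-I2}\\
 &(Ne+1)\,q_{\lambda'}\leq Ne'\,q_\lambda .\label{eq-I3}
\end{align}
All constants below are uniform on $I$.

\noindent\underline{\em Step 1: Exponential decay in the barrier.}
Let $H_N\psi=E\psi$ with $\|\psi\|=1$ and $E\leq Ne$. Put $n(x)=\nu_\psi([-x,x])$. For $cN\leq x\leq2cN$ and $S=[-x,x]$, the eigenvalue equation gives
$$ q(\psi_S)-E\|\psi_S\|^2=-q(\psi_S,\psi-\psi_S). $$
By \eqref{eq-I1}, the left side is at least $(1-e/e')q(\psi_S)$. Lemma \ref{lm-band} then yields
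$$ n(x-d)\leq n(x)\leq C\big(n(x+d)-n(x-d)\big), $$
that is, $n(x-d)\leq\frac C{C+1}n(x+d)$. We iterate this inequality a number of times proportional to $N$, and use $n(\infty)\leq CN$. It follows that there is $\theta>0$ such that, for large $N$, the middle part $\psi^0=(1-\Pi^+-\Pi^-)\psi$ satisfies
\begin{equation}\label{eq-middle}
 \|\psi^0\|\leq q(\psi^0)^{1/2}\leq e^{-2\theta N}.
\end{equation}

\noindent\underline{\em Step 2: The number of states.}
Let $\mathcal N$ be the number of eigenvalues of $H_N$ not exceeding $Ne'$, at one fixed point of $I$. Let $\varepsilon_i$ be the eigenvalues of $h$ there. Since $V\geq0$ and the particles are bosons, we have for every $\tau>0$
$$ \mathcal N\leq e^{\tau Ne'}\prod_i\big(1-e^{-\tau\varepsilon_i}\big)^{-1}
 \leq\exp\big(\tau Ne'+C\tau^{-r}\,\tr\,h^{-r}\big). $$
Here we used $-\log(1-e^{-x})\leq C_rx^{-r}$ for $x>0$. The choice $\tau=N^{-1/(r+1)}$ gives
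\begin{equation}\label{eq-count}
 \mathcal N\leq\exp\big(CN^{r/(r+1)}\big).
\end{equation}

\noindent\underline{\em Step 3: Resonances are rare.}
Let $H^\pm$ be the operators on the ranges of $\Pi^\pm$ defined by restricting the form $q_\lambda$. These ranges do not depend on $\lambda$. The restricted forms are closed, and they are densely defined by Lemma \ref{lm-band}. Let $E_j^\pm(\lambda)$ be their eigenvalues in increasing order.

We call $E_j^\pm$ {\em relevant} if it is at most $Ne+1$ somewhere in $I$. By \eqref{eq-I3} and the min-max principle, a relevant eigenvalue is at most $Ne'$ throughout $I$, and there are at most $\mathcal N$ of them for each sign.

The functions $E_j^\pm$ are Lipschitz by \eqref{eq-compare}. The forms are polynomials in $\lambda$ with a common domain, so the eigenvalues lie on countably many analytic branches \cite[Chapter VII, \S4]{ka}. Hence, for almost every $\lambda$, the derivative of $E_j^\pm$ is the expectation of $\sum_i(h'_\lambda)_i$ in a corresponding normalized eigenvector. For relevant eigenvalues, \eqref{eq-I2} and the definition of $\Pi^\pm$ give
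$$ \partial_\lambda E_j^+\geq N(\sigma+c-c'),\qquad\partial_\lambda E_k^-\leq N(\sigma-c+c') . $$
Thus $E_j^+-E_k^-$ increases with speed at least $2N(c-c')$.

Let $I_N$ be the set of $\lambda\in I$ at which $|E_j^+-E_k^-|\leq2e^{-\theta N}$ for some relevant pair. It is covered by $\mathcal N^2$ intervals of length $Ce^{-\theta N}$. By \eqref{eq-count}, $\sum_N\mathcal N^2e^{-\alpha\theta N}<\infty$ for every $\alpha>0$. The points that belong to infinitely many $I_N$ therefore form a set of Hausdorff dimension zero.

\noindent\underline{\em Step 4: Localization.}
Let $\lambda\in I\setminus I_N$, and let $E\leq Ne$ be an eigenvalue of $H_N$. At least one of the operators $H^\pm$ has no spectrum within $e^{-\theta N}$ of $E$. Suppose that this is $H^-$; the other case is symmetric.

Let $\psi$ be any unit vector in the range of $P_E$. For $\chi$ in the form domain of $H^-$ and large $N$, Lemma \ref{lm-band} gives $q(\chi,\Pi^+\psi)=0$. Hence
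$$ q(\chi,\Pi^-\psi)-E\bra\chi,\Pi^-\psi\ket=-q(\chi,\psi^0). $$
By \eqref{eq-middle}, this implies $\|(H^-)^{-1/2}(H^--E)\Pi^-\psi\|\leq e^{-2\theta N}$. On the spectrum of $H^-$, we have $|y-E|y^{-1/2}\geq e^{-\theta N}(Ne+1)^{-1/2}$. Therefore $\|\Pi^-\psi\|\leq CN^{1/2}e^{-\theta N}$. Together with \eqref{eq-middle}, this gives $\|(1-\Pi^+)P_E\|\leq CN^{1/2}e^{-\theta N}$.

By \eqref{eq-I3}, the sum \eqref{eq-leak} has at most $\mathcal N$ terms. We conclude from \eqref{eq-count} that $\Lambda_N(\lambda)\leq e^{-\theta N/2}$ for large $N$.
\end{proof}

\section{Validity of the GP limit for all times}

\subsection{Gaps are never crossed}

\begin{lemma}\label{lm-exist}
Assume that $s_\lambda$ omits the value $\sigma_0$ on $\cS(e_0)$. Then there is a barrier $(e,c,\sigma,K)$ at $\lambda$ with $e>e_0$, such that $\bra u,Ku\ket$ and $s_\lambda(u)-\sigma_0$ have the same sign on $\cS(e)$.
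\end{lemma}

\begin{proof}
By compactness, there are positive rationals $c$ and $e>e_0$ such that $|s_\lambda-\sigma_0|>4c$ on $\cS(e)$. Choose a rational $\sigma$ with $|\sigma-\sigma_0|<c$. The operator $h^{-1/2}(h'-\sigma)h^{-1/2}$ is compact, and the vectors $h^{-1/2}g_i$ are dense. We can therefore choose $K$ so that \eqref{eq-bar2} holds. On $\cS(e)$ we then have $|s_\lambda(u)-\sigma_0-\bra u,Ku\ket|<2c$. This gives the assertion on the signs, and also $|\bra u,Ku\ket|>2c$ on $\cS(e)$. By compactness, \eqref{eq-bar1} follows.
\end{proof}

\begin{lemma}\label{lm-dyn}
Let $(e,c,\sigma,K)$ be a barrier with $\Lambda_N\to0$. Let $\psi_N$ be prepared in $\phi$, where $\cE(\phi)<e$ and $\pm\bra\phi,K\phi\ket>0$. Then the conclusions of Theorem \ref{thm-gap} hold with $\cW$ replaced by
$$ \{u\in\cS(\cE(\phi)):\ \pm\bra u,Ku\ket\geq c\}. $$
\end{lemma}

\begin{proof}
We treat the upper sign. Assign to each eigenvalue $E\leq Ne$ a sign that attains the minimum in \eqref{eq-leak}. This splits $\1(H_N\leq Ne)=P^++P^-$ into spectral projections with $\|(1-\Pi^\pm)P^\pm\|\leq\Lambda_N$. With $\epsilon_N$ from Lemma \ref{lm-conc}, let $\cK_N$ be the range of
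$$ P^+\,\1\big(|N^{-1}H_N-\cE(\phi)|\leq\epsilon_N\big). $$
By \eqref{eq-law}, $\|P^-\psi_N\|\leq\|\Pi^-\psi_N\|+\Lambda_N\to0$. Since $\cE(\phi)<e$, Lemma \ref{lm-conc} gives $\dist(\psi_N,\cK_N)\to0$.

A limit measure of unit vectors in $\cK_N$ is supported in $\cS(\cE(\phi))$ by Lemma \ref{lm-support}. It is supported in $\{\bra u,Ku\ket\geq c\}$ by \eqref{eq-law}. Finally, $\cK_N$ is invariant under $e^{-itH_N}$, so the distance from $e^{-itH_N}\psi_N$ to $\cK_N$ does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Remove the union, over the countably many $\beta$, of the exceptional sets in Proposition \ref{prop-loc}. This union has Hausdorff dimension zero. For the remaining $\lambda$, apply Lemma \ref{lm-exist} with $e_0=\cE(\phi)$, and then Lemma \ref{lm-dyn}.
\end{proof}

\subsection{Local minimizers}

We now show that no mixture of other states of equal or lower energy has the density and the current of a local minimizer.

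\begin{lemma}\label{lm-rigid}
Let $\phi$ be a local minimizer. Let $\mu$ be a probability measure on $\cS(\cE(\phi))$ with $\int\rho_u\,d\mu=\rho_\phi$ and $\int J_u\,d\mu=J_\phi$. Then $\mu$ is concentrated on the orbit of $\phi$.
\end{lemma}

\begin{proof}
The function $\phi$ solves
\begin{equation}\label{eq-EL}
 (h+8\pi a\rho_\phi)\phi=\alpha\phi,\qquad\alpha=\cE(\phi)+4\pi a\int\rho_\phi^2 .
\end{equation}
Hence $\phi\in H^2_{loc}(\cO)$ is continuous. We claim that the open set $Z=\{\phi\neq0\}$ is connected.

Let $Z_0$ be a component. The functions $\1_{Z_0}\phi\,(1-\epsilon/|\phi|)_+$ belong to $H^1_{loc}(\cO)$, and their covariant derivatives are bounded by $|D\phi|$. Letting $\epsilon\to0$, we obtain $D(\1_{Z_0}\phi)=\1_{Z_0}D\phi$. The $H^1$ function $\1_{Z_0}|\phi|$ is dominated by $|\phi|\in H^1_0$, so $\1_{Z_0}\phi\in\cQ$.

Multiplying $\phi$ by $e^{it}$ on $Z_0$ changes neither its density nor its energy. For small $t$, the result is again a local minimizer, and it solves the same linear equation \eqref{eq-EL}. By linearity, so does $\phi-\1_{Z_0}\phi$, which vanishes on $Z_0$. An $H^2_{loc}$ function on a connected open set that locally satisfies $|\Delta u|\leq C(|u|+|\nabla u|)$, and vanishes on an open subset, is zero \cite[\S17.2]{ho}. Thus $Z=Z_0$.

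Since $\bar uDu=J_u-\frac i2\nabla\rho_u$, the hypotheses give $\int\bar uDu\,d\mu=\bar\phi D\phi$. Put $\xi=D\phi/\phi$ on $Z$. Almost everywhere on $Z$,
$$ \int|Du-\xi u|^2d\mu=\int|Du|^2d\mu-|D\phi|^2 . $$
Moreover, $D\phi=0$ almost everywhere outside $Z$. The mean of $\int U\rho_u$ equals $\int U\rho_\phi$, and the mean of $\int\rho_u^2$ is at least $\int\rho_\phi^2$. Therefore
$$ 0\geq\int\cE\,d\mu-\cE(\phi)\geq\int\!\!\int_Z|Du-\xi u|^2\,dx\,d\mu . $$
It follows that $\nabla(u/\phi)=0$ on $Z$ for $\mu$-almost every $u$. Also, $\mu$-almost every $u$ vanishes outside $Z$, since the mean density does. As $Z$ is connected, $u$ is a multiple of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-min}]
We remove two null sets, and then construct a gap.

\noindent\underline{\em Step 1: Resonant fields.}
Let $\xi\neq0$ be a finitely supported rational sequence. The fields along a line $\omega+\lambda\xi$ form a family. Given $\beta$, consider the set of $\omega$ for which $\beta$ is a barrier for this family at $\lambda=0$, but $\Lambda_N\not\to0$.

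This set is Borel. Indeed, the barrier conditions are open, and $H_N$ is continuous in $\omega$ in the norm resolvent sense. So $E_j$ is continuous, and $P_{E_j}$ is the norm limit of the continuous functions $(1+n(H_N-E_j)^2)^{-1}$ as $n\to\infty$. By Proposition \ref{prop-loc}, the set meets every line in the direction $\xi$ in a null set. By Fubini's theorem it is null. We remove it for all $\xi$ and $\beta$.

\noindent\underline{\em Step 2: Local minimizers are isolated.}
Let $\cU$ run through a countable base of nonempty open subsets of $\cS$, and put $e_\cU(\omega)=\inf_\cU\cE$. This function is continuous, and $e_\cU(\omega)-\omega_m^2\|B_m\|_\infty^2$ is concave in $\omega_m$. We remove the null set on which some partial derivative of some $e_\cU$ fails to exist. For the remaining $\omega$, every $u\in\cU$ that attains the infimum satisfies
$$ s^{(m)}(u):=\int2B_m\cdot J_u+W_m\rho_u=\partial_{\omega_m}e_\cU(\omega)\qquad\text{for all }m . $$
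All such $u$ therefore have the same density and current.

Let $\phi_*$ be a local minimizer, put $e_*=\cE(\phi_*)$, and choose $\cU\ni\phi_*$ with $e_\cU=e_*$. Lemma \ref{lm-rigid}, applied to point masses, shows that $\cU\cap\cS(e_*)$ lies in the orbit of $\phi_*$. By phase invariance, the complement $\cS'$ of this orbit in $\cS(e_*)$ is compact.

\noindent\underline{\em Step 3: A separating direction.}
The map $u\mapsto(s^{(m)}(u))_m$ is continuous from $\cS(e_*)$ to $\R^\N$. Its averages over probability measures on $\cS'$ form a compact convex set. By Lemma \ref{lm-rigid}, this set does not contain the image of $\phi_*$. Continuous linear functionals on $\R^\N$ involve finitely many coordinates. The Hahn-Banach theorem thus gives a finitely supported $\xi\neq0$ and a number $\sigma_0$ such that $s=\sum_m\xi_ms^{(m)}$ satisfies
$$ s(\phi_*)>\sigma_0>s(u)\qquad\text{for all }u\in\cS' . $$
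If $\cS'$ is empty, this is trivial. By compactness we may take $\xi$ rational. The function $s$ is the slope of the family in the direction $\xi$.

\noindent\underline{\em Step 4: Conclusion.}
Lemma \ref{lm-exist} provides a barrier with $e>e_*$, and $\Lambda_N\to0$ by Step 1. The compact sets
$$ \cW(e_1)=\{u\in\cS(e_1):\ \bra u,Ku\ket\geq c\} $$
decrease to $\cW(e_*)$ as $e_1\downarrow e_*$, and $\cW(e_*)$ is the orbit of $\phi_*$.

If $\psi_N$ is prepared in $\phi_*$, Lemma \ref{lm-dyn} shows that for arbitrary times $t_N$, every limit measure of $e^{-it_NH_N}\psi_N$ is concentrated on this orbit. Choosing $t_N$ to attain the supremum in \eqref{eq-main} up to $1/N$, we obtain (1). If $\phi$ is close to $\phi_*$ in $\cQ$, then $\bra\phi,K\phi\ket>0$ and $\cE(\phi)$ is close to $e_*$. The same argument, with $\cW(\cE(\phi))$, gives (2). Finally, the subspaces $\cK_N$ belonging to $\phi_*^{\otimes N}$ are nonzero for large $N$, and any eigenfunctions in them satisfy (3).
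\end{proof}

\section{Conservation of circulation in a rotating ring}

The quantization of circulation at large coupling is known in Ginzburg-Landau theory \cite{rust,al}. We prove the form that we need, using the substitution of \cite{lami}.

\begin{lemma}\label{lm-quant}
As $a\to\infty$, we have $\dist(\cC(u),\Z)\to0$ and $\|\rho_u-|\cO|^{-1}\|_2\to0$, uniformly over $|\Omega|\leq\Omega_1$ and over $u\in\cS$ with $\cE_\Omega(u)\leq\min\cE_\Omega+M$. Moreover, for each $w\in\Z$ there are $u\in\cS$ with $\cC(u)\to w$ and $\cE_\Omega(u)\leq\min\cE_\Omega+C_w$, where $C_w$ is independent of $a$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $g=4\pi a$. Let $\eta>0$ minimize $\cE^0(u)=\int|\nabla u|^2+g|u|^4$ on $\cS\cap H^1_0(\cO)$. It satisfies $-\Delta\eta=2g(m-\eta^2)\eta$ for some constant $m$, and $\eta^2\leq m$ by the maximum principle.

Take a ball with closure in $\cO$ and center $x_0$. Let $\chi$ be its first Dirichlet eigenfunction, with eigenvalue $\varepsilon$ and $\max\chi=\chi(x_0)=1$. At a minimum point $x_1$ of $\eta/\chi$ we have $-\Delta\eta\leq\varepsilon\eta$. Hence $\eta(x_0)^2\geq\eta(x_1)^2\geq m-\varepsilon/(2g)$. Since $\int\eta^2=1$, it follows that $m\to|\cO|^{-1}$, and that $\eta^2\to|\cO|^{-1}$ boundedly and locally uniformly.

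For $u=\eta z\in\cS\cap H^1_0$, the equation for $\eta$ gives
\begin{equation}\label{eq-LM}
 \cE^0(u)=\cE^0(\eta)+\int\eta^2|\nabla z|^2+g\int(\rho_u-\eta^2)^2 .
\end{equation}
The field $j=\im(\bar u\nabla u)=\eta^2\im(\bar z\nabla z)$ satisfies $|j|\leq|u|\,\eta|\nabla z|$. Therefore
$$ |\cE_\Omega(u)-\cE^0(u)|\leq C+C\|\eta\nabla z\|_2,\qquad\min\cE_\Omega=\cE^0(\eta)+O(1). $$
The functions $u=\eta e^{iw\vartheta}$ now prove the last assertion.

For the first assertion, take any sequence of admissible $(a,\Omega,u)$ with $a\to\infty$. The last two terms in \eqref{eq-LM} are bounded. Hence $\rho_u\to|\cO|^{-1}$ in $L^2$, and $j$ is bounded in $L^{4/3}(\cO)$. Along a subsequence, $z$ converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ to a map $z_\infty\in H^1(\cO;S^1)$. Then $j$ converges weakly in $L^{4/3}(\cO)$ to $|\cO|^{-1}\im(\bar z_\infty\nabla z_\infty)$.

Since $|z_\infty|=1$, the field $\im(\bar z_\infty\nabla z_\infty)$ is curl free. On a solid torus, it therefore equals $w\nabla\vartheta+\nabla\chi_\infty$ with $w\in\R$ and $\chi_\infty\in H^1(\cO;\R)$. The function $z_\infty e^{-i\chi_\infty}$ is single valued, and locally a constant multiple of $e^{iw\vartheta}$. So $w\in\Z$. By the definitions of $b$ and $\Phi$, we conclude that $\cC(u)\to w$.
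\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ring}]
Part (1) is Lemma \ref{lm-quant}. For part (2), we change the gauge. The operators
$$ e^{-i\Omega\zeta/2}\,h_\Omega\,e^{i\Omega\zeta/2}=\big(-i\nabla-\tfrac\Omega2b\big)^2+U-\tfrac{\Omega^2}4|R|^2 $$
form a family with parameter $\Omega$. The change of gauge commutes with the interaction, and maps prepared sequences to prepared sequences. The slope of $e^{-i\Omega\zeta/2}u$ in this family is
$$ -\Phi\,\cC(u)+\frac\Omega2\int\big(|b|^2-|R|^2+b\cdot\nabla\zeta\big)\rho_u . $$
Let $s_0(\Omega)$ be the value of the second term when $\rho_u=|\cO|^{-1}$. By Lemma \ref{lm-quant}, we can choose $a_0$ so large that the slope differs from $s_0(\Omega)-\Phi\,w(u)$ by at most $|\Phi|/4$ whenever $\cE_\Omega(u)\leq\min\cE_\Omega+M$. On $\cS(\cE_\Omega(\phi))$, the slope therefore omits both values
$$ \sigma_\pm=s_0(\Omega)-\Phi\,\big(w(\phi)\pm\tfrac12\big). $$

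Let $\Omega$ lie outside the exceptional set of Theorem \ref{thm-gap}. We apply that theorem with $\sigma_+$ and with $\sigma_-$, and let $\cK_N$ be the intersection of the two spectral subspaces. Their projections commute, so $\dist(\psi_N,\cK_N)\to0$. In the original gauge, every limit measure $\mu$ of unit vectors in $\cK_N$ is supported on functions $u$ with $w(u)=w(\phi)$. The same is then true for $e^{-it_NH_N}\psi_N$, with arbitrary times $t_N$.

The quadratic form $\cC$ is compact relative to $h$, and $\tr(h\gamma^{(1)}_{N,t})$ is bounded uniformly in $N$ and $t$. Hence $\cC(\gamma^{(1)}_{N,t_N})\to\int\cC\,d\mu$ along the subsequence defining $\mu$, and this number lies within $\delta$ of $w(\phi)$. As the times are arbitrary, the bound in (2) follows. The same argument applies to eigenfunctions in $\cK_N$. This completes the proof.
\end{proof}

\end{document}
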